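\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools}
\usepackage{enumitem}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\usepackage{microtype}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand*{\R}{\mathbb R}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\Ex}{\mathbb E}
\newcommand*{\Bound}{\mathbb B}
\newcommand*{\A}{\mathcal A}
\newcommand*{\F}{\mathcal F}
\newcommand*{\op}{\textup{op}}
\newcommand*{\one}{\mathbf 1}
\newcommand*{\dd}{\,\mathrm d}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}

\begin{document}
\title{Opposites of type III product systems and black noises}
\author{Claude}
\date{Autonomous unpublished manuscript}

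\begin{abstract}
We construct a product system of type~III that is not isomorphic to its opposite; in fact,
the two have no subsystem in common. It follows that there is an $E_0$-semigroup of
type~III that cannot be paired with itself. We also construct a black noise that is not
isomorphic to its time reversal, and show that every product system is a tensor factor of
an asymmetric product system with the same units.
\end{abstract}
\maketitle

\section{Introduction}

Product systems of Hilbert spaces classify $E_0$-semigroups on type~I factors up to cocycle
conjugacy \cite{Arveson:Fock, Arveson:FockIV}. Reversing the multiplication of a product
system $E$ gives its opposite $E^\op$, and $E$ is called \emph{symmetric} if
$E\cong E^\op$. Symmetry has a dynamical meaning: it holds exactly when the corresponding
$E_0$-semigroup can serve as both the future and the past of one reversible dynamics.
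Arveson raised the question whether every product system is symmetric in
\cite[p.~6]{Arveson:Fock}. The answer is positive for systems of type~I, by his
classification, and it is known to be negative for systems of type~II.

Here we settle the remaining case, that of type~III. We construct a type~III system $T$ such
that no subsystem of $T$ is isomorphic to a subsystem of $T^\op$. So not only $T$, but each
of its subsystems, is asymmetric.

The first asymmetric product system came from Warren's noise made by a Poisson snake
\cite{Warren:Snake}. Tsirelson obtained others from random sets in
\cite[Section~5]{Tsirelson:Random_sets}, and examples of type~II$_0$ in
\cite{Tsirelson:Non-isomorphic}. These arguments use the units of a system to attach to it a
class of random closed sets, and then show that this class changes under reflection.
Systems of type~III have no units. The first was found by Powers \cite{Powers:Nonspatial},
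and large families are now available from Gaussian processes and sum systems
\cite{Tsirelson:Coloured, Bhat-Srinivasan:Sum, Izumi-Srinivasan:CCR} and, recently, from
random sets \cite{Floricel:Random}. As far as we know, none of them has been shown to be
asymmetric. Sundar \cite{Sundar:Asymmetric} has found asymmetric CCR flows, but these
require more than one time parameter.

To tell a system from its opposite without using a unit, we work with an invariant that
Tsirelson introduced in \cite{Tsirelson:Coloured, Tsirelson:Non-isomorphic} to distinguish
type~III systems. It records the sequences of finite unions of intervals on which all normal
states become indistinguishable. Our main observation is that this invariant can detect the
direction of time, because a finite set of integers can have many more differences than
sums. We build systems in which each particle leaves a record of itself in a small window
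next to it. The windows are shaped so that a certain periodic set meets every one of them,
while the mirror image of that set misses nearly all of them.

The same windows answer the corresponding question for noises. Classical noises are
invariant under time reversal, and the asymmetry of Warren's noise sits on top of a
classical part. Black noises, discovered by Tsirelson and Vershik \cite{Tsirelson-Vershik},
have no classical part at all; see \cite{Tsirelson:Survey} for a survey. We construct a black
noise that shares no nontrivial subnoise with its time reversal. We know of no earlier
example of an irreversible black noise. The construction can be adapted to any given product
system $E$ so that the product system $B$ of the noise makes $E\otimes B$ asymmetric.

\section{Local algebras of product systems and their opposites}\label{sec:local}

This section sets up the invariant, and the sets on which we shall evaluate it. We start with
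the basic definitions, for which our reference is \cite{Arveson:Book}.

A \emph{product system} $E$ is a measurable family $(E_t)_{t>0}$ of nonzero separable Hilbert
spaces with a measurable associative multiplication that induces unitaries
$E_s\otimes E_t\to E_{s+t}$. We allow the \emph{trivial} system, whose fibres are
one-dimensional. The opposite system $E^\op$ has the same fibres and the multiplication
$(x,y)\mapsto yx$. A \emph{subsystem} is a measurable family of nonzero closed subspaces
$F_t\subseteq E_t$ with $F_s\otimes F_t=F_{s+t}$. A \emph{unit} is a nonzero measurable
section $u$ with $u_su_t=u_{s+t}$; it spans a trivial subsystem. A system is of type~I if its
units generate it, of type~III if it has no units, and of type~II otherwise. It is of
type~II$_0$ if it is nontrivial and its units span a trivial subsystem.

An \emph{elementary set} is a finite union of bounded intervals; we identify two of them if
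they differ by finitely many points. Put $I\defeq(0,1)$. An elementary set $A\subseteq I$
cuts $I$ into intervals, and grouping the corresponding tensor factors gives
$E_1=E_A\otimes E_{I\setminus A}$. The \emph{local algebra} of $A$ is
\[
  \A_E(A)\defeq\Bound(E_A)\otimes 1\subseteq\Bound(E_1).
\]
For a normal functional $\omega$ on $\Bound(E_1)$, let $\|\omega\|_A$ be the norm of its
restriction to $\A_E(A)$. If $A\subseteq\R$ and $A\cap I$ is elementary, these symbols refer
to $A\cap I$. We call a sequence $(A_n)$ of such sets \emph{negligible} for $E$ if
\[
  \|\omega\|_{A_n}\to0\quad\text{for every normal functional $\omega$ with }\omega(1)=0.
\]
These are the tail sequences of \cite{Tsirelson:Coloured}. Isomorphic systems have the same
negligible sequences. We include proofs of the general facts that we need.

\begin{lemma}\label{lem:negligible}
Let $E$ and $F$ be product systems.
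\begin{enumerate}
\item\label{it:op} A sequence $(A_n)$ is negligible for $E^\op$ if and only if $(1-A_n)$ is
  negligible for $E$.
\item\label{it:sub} A sequence that is negligible for $E$ is negligible for every subsystem
  of $E$.
\item\label{it:tensor} A sequence is negligible for $E\otimes F$ if and only if it is
  negligible for both $E$ and $F$.
\item\label{it:proj} If there are minimal projections $p_n$ of $\A_E(A_n)$ with $p_n\to1$
  strongly, then $(A_n)$ is negligible for $E$.
\item\label{it:thin} Let $D\subseteq[0,1]$ be finite and put
  $D_\delta\defeq D+(-\delta,\delta)$. If $\omega$ is normal and $\omega(1)=0$, then
  $\|\omega\|_{D_\delta}\to0$ as $\delta\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part~\ref{it:op} holds because $\A_{E^\op}(A)=\A_E(1-A)$.

If $F$ is a subsystem of $E$, then $F_1=F_A\otimes F_{I\setminus A}$ inside
$E_A\otimes E_{I\setminus A}$. So compression to $F_1$ maps the unit ball of $\A_E(A)$ onto
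that of $\A_F(A)$. Hence a normal functional supported on $F_1$ has the same seminorm
$\|\cdot\|_A$ in both systems. This gives~\ref{it:sub}.

The normal functionals on $\Bound(E_1\otimes F_1)$ that vanish at $1$ form the closed linear
span of the functionals $\omega\otimes\omega'$ with $\omega(1)\omega'(1)=0$. Since
$\|\omega\otimes\omega'\|_A=\|\omega\|_A\|\omega'\|_A$, we obtain~\ref{it:tensor}.

In~\ref{it:proj} we have $\|\omega-\omega(p_n\,\cdot\,p_n)\|\to0$. If $a\in\A_E(A_n)$ is a
contraction, then $p_nap_n=cp_n$ for a scalar $c$ with $|c|\le1$. Therefore
$|\omega(p_nap_n)|\le|\omega(p_n)|$, which tends to $|\omega(1)|=0$.

For~\ref{it:thin} we use the rotation group from \cite{Liebscher:Random_sets}. For $0<t<1$
define a unitary $\sigma_t$ on $E_1$ by $\sigma_t(xy)\defeq yx$ for $x\in E_{1-t}$ and
$y\in E_t$. These unitaries extend to a $1$-periodic unitary group, which is measurable and
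hence strongly continuous. It satisfies $\sigma_t\A_E(J)\sigma_t^*=\A_E(J+t)$ whenever the
intervals $J$ and $J+t$ lie in $I$. Let $z\in\bigcap_\delta\A_E(D_\delta)$, let $(a,b)$ be a
component of $I\setminus D$, and let $c$ be its midpoint. If $x\in\A_E((a,c))$, then $z$
commutes with $\sigma_tx\sigma_t^*$ for all small $t>0$, and hence with $x$. Small $t<0$ give
the same conclusion for $x\in\A_E((c,b))$. As $(a,b)$ varies these algebras generate
$\Bound(E_1)$, so $z$ is a scalar. Now suppose that there are $\varepsilon>0$, numbers
$\delta_k\to0$ and contractions $z_k\in\A_E(D_{\delta_k})$ with
$|\omega(z_k)|\ge\varepsilon$. A weak$^*$ cluster point $z$ of $(z_k)$ is then a scalar with
$|\omega(z)|\ge\varepsilon$, contradicting $\omega(1)=0$.
\end{proof}

Next we construct the windows. They come from a standard example of a difference cover with
a small sumset; see \cite{Haight:Difference} for much stronger examples. We write $|A|$ for
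the Lebesgue measure of $A$.

\begin{lemma}\label{lem:windows}
Let $\varepsilon>0$, and let $r$ be the reciprocal of a positive integer. There are a number
$h>0$, a $1$-periodic set $D\subseteq h\Z$, and a finite union $W$ of closed intervals with
$0\in W\subseteq[0,r]$, such that for every $0<\delta\le h/2$,
\begin{enumerate}
\item $|(D+(-\delta,\delta)+W)\cap I|\le\varepsilon$, and
\item every translate of $W$ contains $(d-\delta,d+\delta)$ for some $d\in D$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $m\ge1$ with $3(6/7)^m\le\varepsilon$. Let $C$ be the set of integers
$\sum_{i=0}^{m-1}c_i7^i$ with digits $c_i\in\{0,1,3\}$. The sums of two such digits are
$0,1,2,3,4,6$, and their differences are $0,\pm1,\pm2,\pm3$. So $C+C$ has $6^m$ elements,
whereas $C-C$ consists of $7^m$ consecutive integers. Put
\[
  h\defeq 7^{-m}r,\qquad D\defeq hC+r\Z,\qquad W\defeq hC+[0,2h].
\]
Since $\max C=(7^m-1)/2$, we have $W\subseteq[0,r]$. The set $D+(-\delta,\delta)+W$ is
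$r$-periodic, and modulo $r$ it is covered by $6^m$ intervals of length $3h$. This proves~(1).

We have $D-hC=h\Z$. So given $x\in\R$, there are $d\in D$ and $c\in C$ such that
$d-hc\in[x+h/2,x+3h/2]$. Then $(d-\delta,d+\delta)\subseteq x+hc+[0,2h]\subseteq x+W$.
\end{proof}

Both of our constructions apply Lemma~\ref{lem:windows} at a rapidly decreasing sequence of
scales, which we now describe. Fix a product system $E$; the trivial system is already an
interesting choice. Fix a norm-dense sequence $(\omega_i)$ in the space of normal functionals
on $\Bound(E_1)$ that vanish at $1$.

Step $n\ge1$ of the recursion starts from a number $\Lambda_n\ge1$, which may depend on the
earlier steps and will be specified separately in each construction. The step produces
numbers $r_n,\delta_n,\mu_n>0$, sets $W_n$ and $D_n$ as in Lemma~\ref{lem:windows}, and the
$1$-periodic sets
\[
  V_n\defeq D_n+(-\delta_n,\delta_n),\quad V_n^+\defeq D_n+(0,\delta_n),\quad
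  V_n^-\defeq D_n+(-\delta_n,0),\quad U_n\defeq-V_n.
\]
Note that $1-U_n=V_n$, and that $V_n^+$ and $V_n^-$ are disjoint. Let $b_n\ge2$ be an upper
bound for the cardinality of $\partial(A\cap I)\cup\{0,1\}$ for all
$A\in\{U_l,V_l^+,V_l^-: l<n\}$. First choose $r_n$, the reciprocal of an integer, so that
\begin{equation}\label{eq:r}
  b_n\Lambda_n^2r_n\le2^{-n}.
\end{equation}
Then apply Lemma~\ref{lem:windows} with $r=r_n$ and $\varepsilon=2^{-n}/\Lambda_n$ to obtain
$h_n$, $D_n$ and $W_n$. By Lemma~\ref{lem:negligible}\ref{it:thin}, we can choose
$\delta_n\le h_n/2$ so small that $\|\omega_i\|_{U_n}$ and $\|\omega_i\|_{V_n}$ are at most
$2^{-n}$ for all $i\le n$. Finally, choose $\mu_n$ so that
\begin{equation}\label{eq:mu}
  \Lambda_n e^{-\delta_n\mu_n}\le2^{-n}.
\end{equation}
Since $0\in W_n$ and $U_n-W_n=-(V_n+W_n)$, these choices give
\begin{equation}\label{eq:miss}
  |V_n\cap I|=|U_n\cap I|\le|(U_n-W_n)\cap I|\le2^{-n}/\Lambda_n
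\end{equation}
and
\begin{equation}\label{eq:hit}
  |(x+W_n)\cap V_n^\pm|\ge\delta_n\quad\text{for all }x\in\R.
\end{equation}
Moreover, both $(U_n)$ and $(V_n)$ are negligible for $E$.

\section{Type III product systems and their opposites}\label{sec:III}

In this section we construct an asymmetric system of type~III. We use the method of
\cite{Tsirelson-Vershik, Tsirelson:Random_sets, Liebscher:Random_sets}, which produces a
product system from a family of measures that factorises up to equivalence. Our measures
describe infinitely many point processes, each of which carries a record of an earlier one.

Run the recursion of Section~\ref{sec:local} with
\[
  \Lambda_1\defeq1,\qquad \Lambda_{n+1}\defeq\Lambda_n+2^{n-1}(1+\mu_n).
\]
Then $\Lambda_n\ge2^{n-1}$. We say that the index $0$ belongs to \emph{generation} $0$, and
that $j$ belongs to generation $n\ge1$ if $2^{n-1}\le j<2^n$. In the latter case the
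\emph{parent} of $j$ is $j'\defeq j-2^{n-1}$. So every index is the parent of exactly one
index in each later generation.

We topologise the set of finite subsets of $\R$ as the disjoint union of the spaces
$\{x_1<\dots<x_p\}\subseteq\R^p$ for $p\ge0$. Let $\Omega$ be the Polish space of sequences
$X=(X_j)_{j\ge0}$ of finite subsets of $\R$, and write $X|_A\defeq(X_j\cap A)_j$. For a
bounded interval $J$, define a probability measure $P_J$ on $\Omega$ by requiring that, given
$X_0,\dots,X_{j-1}$, the set $X_j$ is a Poisson process on $J$ with intensity function $g_j$,
where $g_0\defeq1$ and
\[
  g_j\defeq 1+\mu_n1_{X_{j'}+W_n}\quad\text{for $j$ in generation }n\ge1.
\]
The intensities in the generations before the $n$th add up to at most $\Lambda_n$. So the
expected number of points of these generations in a Borel set $A$ is at most $\Lambda_n|A|$.

\begin{lemma}\label{lem:density}
Define $P'$ in the same way as $P_J$, using intensities $g_j'$ that depend measurably on
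$X_0,\dots,X_{j-1}$ and satisfy $0\le g_j'\le g_j$. Suppose that there is a finite set
$\Gamma$ such that, for $j$ in every sufficiently late generation $n$, we have $g_j'=g_j$
unless $X_{j'}$ has a point within distance $r_n$ of $\Gamma$. Then $P'\ll P_J$, and
\begin{equation}\label{eq:density}
  \frac{\mathrm dP'}{\mathrm dP_J}
  =\prod_{j\ge0}\bigg(\exp\Big(\int_J(g_j-g_j')(y)\dd y\Big)
    \prod_{y\in X_j}\frac{g_j'(y)}{g_j(y)}\bigg).
\end{equation}
If $g_j'\ge1$ for all $j$, then $P'$ and $P_J$ are equivalent.
\end{lemma}
\begin{proof}
The partial products in~\eqref{eq:density} are the densities of $P'$ with respect to $P_J$ on
the $\sigma$-fields generated by finitely many coordinates. Under either measure, the
probability that some generation before the $n$th has a point within distance $r_n$ of
$\Gamma$ is at most $2r_n\Lambda_n\#\Gamma$. This is summable by~\eqref{eq:r}. So under
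either measure, almost surely all but finitely many factors in~\eqref{eq:density} equal $1$.
In particular, the partial products have a finite limit $P'$-almost surely. By the martingale
form of the Lebesgue decomposition \cite[Theorem~4.3.5]{Durrett:Probability}, this implies
that $P'\ll P_J$ and that the limit is the density. If all $g_j'\ge1$, then no factor
vanishes, so the density is positive $P_J$-almost surely.
\end{proof}

Let $\pi$ be a partition of $J$ into finitely many intervals $J_1,\dots,J_p$. Let $P_\pi$ be
the law of the coordinatewise union of independent samples from $P_{J_1},\dots,P_{J_p}$. It is
given by intensities $g_j^\pi$, obtained from $g_j$ by intersecting each window $x+W_n$ with
the interval of $\pi$ that contains $x$. So $P_\pi$ is equivalent to $P_J$ by
Lemma~\ref{lem:density}. Hence
\begin{equation}\label{eq:product}
  f_1\otimes\dots\otimes f_p\longmapsto
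  \Big(\frac{\mathrm dP_\pi}{\mathrm dP_J}\Big)^{1/2}\prod_{i=1}^pf_i(X|_{J_i})
\end{equation}
defines a unitary $\bigotimes_iL^2(P_{J_i})\to L^2(P_J)$. By the chain rule, these unitaries
are compatible with refinement of partitions. The family $(P_J)$ is translation covariant, so
\eqref{eq:product} gives an associative multiplication on the spaces
\[
  T_t\defeq L^2(\Omega,P_{(0,t)}).
\]
The kernel $t\mapsto P_{(0,t)}$ is Borel, so the indicator functions of a countable algebra
generating the Borel sets of $\Omega$ make $(T_t)$ into a measurable field of
infinite-dimensional Hilbert spaces. The density~\eqref{eq:density} for $P_\pi$ is jointly
Borel in $X$ and the endpoints of the $J_i$, so the multiplication is measurable. Thus $T$ is
a product system. It is clear from~\eqref{eq:product} that multiplication by a bounded
function of $X|_A$ belongs to $\A_T(A)$.

We write $P\defeq P_I$. The next lemma says that, for large $n$, the set $U_n$ sees almost
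nothing of the early generations, while each half of $V_n$ sees almost everything.

\begin{lemma}\label{lem:III}
\begin{enumerate}
\item\label{it:blind} The sequence $(U_n)$ is negligible for $T$.
\item\label{it:read} For every bounded Borel function $f\colon\Omega\to\R$ there are uniformly
  bounded real functions $f_n^+$ of $X|_{V_n^+}$ and $f_n^-$ of $X|_{V_n^-}$ such that
  $f_n^\pm\to f$ in $P$-probability.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $n$, and let $\pi$ be the partition of $I$ determined by
$\Gamma\defeq\partial(U_n\cap I)$. Define $P'$ by the intensities
\[
  g_j'\defeq\begin{cases}
    g_j1_{I\setminus U_n}&\text{in generations }0,\dots,n,\\
    g_j^\pi&\text{in later generations.}
  \end{cases}
\]
Lemma~\ref{lem:density} shows that $\zeta_n\defeq(\mathrm dP'/\mathrm dP)^{1/2}$ is a unit
vector in $T_1$. Under $P'$, generations $0,\dots,n$ have no points in $U_n$, and the later
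generations evolve independently on the intervals of $\pi$. So $X|_{U_n}$ and
$X|_{I\setminus U_n}$ are independent under $P'$. By~\eqref{eq:product}, this means that
$\zeta_n=e_n\otimes e_n'$ for unit vectors $e_n\in T_{U_n\cap I}$ and
$e_n'\in T_{I\setminus U_n}$. Let $p_n$ be the minimal projection of $\A_T(U_n)$ determined by
$e_n$.

Let $G$ be the event that generations $0,\dots,n$ have no points in $U_n$ and that, for every
$l>n$, no generation before the $l$th has a point within distance $r_l$ of $\Gamma$. We
estimate its probability under $P$. By~\eqref{eq:miss}, the probability that some generation
before the $n$th meets $U_n-W_n$ is at most $2^{-n}$. If this does not happen, then these
generations miss $U_n$, and the $2^{n-1}$ intensities of generation $n$ all equal $1$ on
$U_n$. Generation $n$ then meets $U_n$ with probability at most
$2^{n-1}|U_n\cap I|\le2^{-n}$. The remaining conditions fail with probability at most
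$\sum_{l>n}2r_l\Lambda_lb_l\le2\cdot2^{-n}$. So $P(G)\ge1-4\cdot2^{-n}$.
Formula~\eqref{eq:density} shows that $\zeta_n\ge1$ on $G$. Therefore
\[
  \|\zeta_n-\one\|^2=2-2\int\zeta_n\dd P\le8\cdot2^{-n}.
\]
Let $f$ be a bounded function of finitely many coordinates. For large $n$ it agrees
$P'$-almost surely with a function of $X|_{I\setminus U_n}$, so $p_n(f\zeta_n)=f\zeta_n$. Since
$f\zeta_n\to f$ in $T_1$ and such functions $f$ are dense, $p_n\to1$ strongly. Now
\ref{it:blind} follows from Lemma~\ref{lem:negligible}\ref{it:proj}.

For~\ref{it:read}, fix a sign and an index $j$. For $n$ with $2^{n-1}>j$, put
$Z\defeq X_{j+2^{n-1}}\cap V_n^\pm$. Each of the following three events has probability tending
to $1$ as $n\to\infty$. First, the points of $X_j$ are more than $3r_n$ away from one another
and from $\{0,1\}$; this is because $X_j$ is finite and $r_n\to0$. Second,
$Z\subseteq X_j+W_n$; this is because the intensity is $1$ outside $X_j+W_n$ and
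$|V_n\cap I|\to0$. Third, $Z$ meets every window $x+W_n$ with $x\in X_j$ that is contained in
$I$; by \eqref{eq:hit} and~\eqref{eq:mu}, this fails with probability at most
$\Lambda_ne^{-\delta_n\mu_n}\le2^{-n}$. When all three events occur, the set
\[
  \widehat X_{j,n}\defeq\{z\in Z: Z\cap[z-r_n,z)=\emptyset\}
\]
consists of exactly one point from each interval $[x,x+r_n]$ with $x\in X_j$. So
$\widehat X_{j,n}\to X_j$ in probability, and $\widehat X_{j,n}$ is a function of
$X|_{V_n^\pm}$. This proves~\ref{it:read} when $f$ is a bounded continuous function of finitely
many coordinates. These functions are dense in $L^2(P)$. Hence the conditional expectations
given $X|_{V_n^\pm}$ converge strongly to the identity on $L^2(P)$, and for general $f$ we can
take $f_n^\pm$ to be the conditional expectation of $f$.
\end{proof}

\begin{theorem}\label{thm:III}
For every product system $E$ there is a product system $T$ of type~III such that no subsystem
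of $T^\op$ is isomorphic to a subsystem of $T$ or of $E\otimes T$. In particular, $T$ and all
of its subsystems are asymmetric product systems of type~III.
\end{theorem}
\begin{proof}
Let $T$ be the system constructed above. We claim that no subsequence of $(V_n)$ is negligible
for any subsystem $F$ of $T$. Suppose otherwise, and let $\xi,\eta\in F_1$ be unit vectors. For
$f$ and $f_n^\pm$ as in Lemma~\ref{lem:III}\ref{it:read}, the compression of $f_n^+$ to $F_1$
lies in $\A_F(V_n)$. Taking the limit along the subsequence gives
\[
  \int f\,(|\xi|^2-|\eta|^2)\dd P
  =\lim\big(\langle f_n^+\xi,\xi\rangle-\langle f_n^+\eta,\eta\rangle\big)=0.
\]
So any two unit vectors of $F_1$ have the same modulus almost everywhere. If $\xi\perp\eta$,
then applying this to the vectors $(\xi+i^k\eta)/\sqrt2$ gives $\xi\bar\eta=0$ almost
everywhere, which is incompatible with $|\xi|=|\eta|$. Hence $F_1$ is spanned by a single unit
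vector $\xi$.

Since $F$ is a subsystem, $\xi$ is an elementary tensor for every partition of $I$.
By~\eqref{eq:product}, the restrictions of $X$ to disjoint elementary sets are then
independent under the probability measure $\nu\defeq|\xi|^2P$. As $\nu\ll P$, we obtain
\[
  \int f^2\dd\nu=\lim_n\int f_n^+f_n^-\dd\nu
  =\lim_n\int f_n^+\dd\nu\int f_n^-\dd\nu=\Big(\int f\dd\nu\Big)^2
\]
for every bounded real Borel function $f$. So $\nu$ is a point mass, and $P$ has an atom. But
given the earlier coordinates, each $X_j$ takes any prescribed value with probability at most
$e^{-1}$. So $P$ has no atoms, and the claim is proved.

Every sequence is negligible for a trivial system. So the claim shows that $T$ has no trivial
subsystem, and hence is of type~III. Finally, $(U_n)$ is negligible for $T$ by
Lemma~\ref{lem:III}\ref{it:blind}, and for $E$ by construction. By
Lemma~\ref{lem:negligible}, it is negligible for every subsystem $F$ of $T$ or of
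$E\otimes T$, and so $(V_n)=(1-U_n)$ is negligible for $F^\op$. By the claim, $F^\op$ is not
isomorphic to a subsystem of $T$.
\end{proof}

Following Powers and Robinson \cite{Powers-Robinson:Index}, two $E_0$-semigroups $\alpha$ on
$\Bound(H)$ and $\beta$ on $\Bound(K)$ are \emph{paired} if there is a continuous
one-parameter group $\gamma$ of automorphisms of $\Bound(H\otimes K)$ such that
\[
  \gamma_t(a\otimes1)=\alpha_t(a)\otimes1\quad\text{and}\quad
  \gamma_{-t}(1\otimes b)=1\otimes\beta_t(b)\quad\text{for all }t\ge0.
\]
This happens if and only if their product systems are anti-isomorphic
\cite[Theorem~3.5.5]{Arveson:Book}. Every product system comes from an $E_0$-semigroup
\cite{Arveson:FockIV}, so Theorem~\ref{thm:III} has the following consequence.

\begin{corollary}
There is an $E_0$-semigroup of type~III that is not paired with itself, nor with any of its
cocycle perturbations.
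\end{corollary}

The sequence $(V_n)$ is negligible for $E$, but for no subsystem of $T$. So the proof of
Theorem~\ref{thm:III} also rules out a universal product system.

\begin{corollary}
For every product system $E$ there is a product system of type~III none of whose subsystems
is isomorphic to a subsystem of $E$.
\end{corollary}

\begin{remark}
Allowing time reversal to be antiunitary does not restore the symmetry. Complex conjugation
of functions is a multiplicative antiunitary on the fibres of $T$, so an antiunitary
anti-automorphism of $T$ would yield a unitary one.
\end{remark}

\section{Black noises and their time reversals}

We now turn to noises, and begin by recalling some definitions from
\cite{Tsirelson:Survey}. A \emph{noise} is a standard probability space with a measurable
measure-preserving flow and sub-$\sigma$-fields $\F_{s,t}$, for $s<t$, that together generate
the whole $\sigma$-field. The flow is required to translate the indices, and $\F_{r,s}$ and
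$\F_{s,t}$ must be independent and generate $\F_{r,t}$. All $\sigma$-fields are taken modulo
null sets. For an elementary set $A$, we write $\F_A$ for the $\sigma$-field generated by
those of its component intervals. The \emph{time reversal} of a noise has the inverse flow and
the $\sigma$-fields $\F_{-t,-s}$. The \emph{first chaos} consists of the $f\in L^2$ such that
\[
  f=\Ex(f\mid\F_{-\infty,t})+\Ex(f\mid\F_{t,\infty})\quad\text{for all }t\in\R.
\]
Such an $f$ has mean zero, and $\Ex(f\mid\F_A)$ is additive in $A$. A nontrivial noise is
\emph{black} if its first chaos is zero.

The spaces $B_t\defeq L^2(\F_{0,t})$ form a product system $B$, in which the constant functions
$\one$ form a unit \cite{Tsirelson:Non-isomorphic}. Subnoises give subsystems of $B$, and the
time reversal gives $B^\op$. For an elementary set $A\subseteq I$, the conditional expectation
\[
  Q_A\defeq\Ex(\,\cdot\mid\F_{I\setminus A})\in\Bound(B_1)
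\]
is the minimal projection of $\A_B(A)$ determined by the constants. As before, we write $Q_A$
for $Q_{A\cap I}$ when $A$ is periodic.

The records used in Section~\ref{sec:III} make neighbouring intervals dependent, so they are
not available in a noise. Instead we let the contents of a window decide whether the particle
next to it survives. As in \cite{Tsirelson-Vershik}, the noise is obtained as an inverse limit
of stationary processes, each a local function of the next.

We define finite sets $M_n$ of marks and measures $m_n$ on them, alongside a new run of the
recursion of Section~\ref{sec:local}. Let $M_1$ be a single point of mass $1$. Given $M_n$ and
$m_n$, put $\lambda_n\defeq m_n(M_n)$, choose an integer $q_n\ge2^n\lambda_n$, and carry out
step $n$ with $\Lambda_n\defeq q_n\lambda_n$. With $\kappa$ a new symbol, put
\[
  M_{n+1}\defeq(M_n\sqcup\{\kappa\})\times\Z/q_n\Z.
\]
Let $m_{n+1}$ be the product of the measure that equals $q_nm_n$ on $M_n$ and has mass $\mu_n$
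at $\kappa$ with the uniform probability measure on $\Z/q_n\Z$.

Consider a locally finite configuration in $\R\times M_{n+1}$. We call a point $(x,m,a)$ a
\emph{key} if $m=\kappa$ and a \emph{candidate} otherwise, and we call $a\in\Z/q_n\Z$ its
\emph{label}. The \emph{score} of a candidate $(x,m,a)$ is the sum of $a$ and the labels of all
keys located in $x+W_n$. Let $\phi_n$ send the configuration to the set of all
$(x,m)\in\R\times M_n$ that come from candidates of score $0$.

Suppose that the configuration is Poisson with intensity $\mathrm dx\otimes m_{n+1}$. Its
candidates have total intensity $\Lambda_n$ per unit length. Given the keys and the unlabelled
candidates, the scores are independent and uniform. So the image under $\phi_n$ is Poisson
with intensity $\mathrm dx\otimes m_n$. By Kolmogorov's theorem there is a stationary sequence
$\Pi=(\Pi_n)_{n\ge1}$, where $\Pi_n$ is Poisson with intensity $\mathrm dx\otimes m_n$, such
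that
\[
  \Pi_n=\phi_n(\Pi_{n+1})\quad\text{for all }n.
\]
We take the law of $\Pi$ as our probability space, with translation as the flow.

Let $A$ be an elementary set. Then $\phi_n(\Pi_{n+1}|_A)=\Pi_n|_A$ unless $\Pi_{n+1}$ has a
candidate within distance $r_n$ of $\partial A$. This exceptional event has probability at
most $2r_n\Lambda_n\#\partial A$, which is summable by~\eqref{eq:r}. So almost surely the
sequence in
\[
  \Pi_k^A\defeq\lim_{n\to\infty}\phi_k\phi_{k+1}\cdots\phi_{n-1}(\Pi_n|_A)
\]
is eventually constant. We have $\Pi_k^A=\phi_k(\Pi_{k+1}^A)$ for all $k$, and
$\Pi_k^A=\Pi_k|_A$ for all sufficiently large $k$. Let $\F_A$ be the $\sigma$-field generated by
$\Pi^A\defeq(\Pi_k^A)_k$.

\begin{lemma}
The $\sigma$-fields $\F_{s,t}\defeq\F_{(s,t)}$ define a nontrivial noise.
\end{lemma}
\begin{proof}
Translation covariance is clear. Let $A$ and $A'$ be disjoint. For each $n$ the configurations
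$\Pi_n|_A$ and $\Pi_n|_{A'}$ are independent, and hence so are the limits $\Pi_k^A$ and
$\Pi_k^{A'}$. Since $\Pi^A_k$ determines $\Pi^A_l$ for $l\le k$, the $\sigma$-fields $\F_A$ and
$\F_{A'}$ are independent. We have
\begin{equation}\label{eq:glue}
  \Pi_k^{A\cup A'}=\lim_{n\to\infty}\phi_k\cdots\phi_{n-1}(\Pi_n^A\cup\Pi_n^{A'}),
\end{equation}
and conversely $\Pi_k^A=\lim_n\phi_k\cdots\phi_{n-1}(\Pi_n^{A\cup A'}|_A)$. So $\F_A$ and
$\F_{A'}$ generate $\F_{A\cup A'}$. Finally, $\sum_nr_n\le1$, so $\Pi_k$ agrees with
$\Pi_k^{(-t-2,t+2)}$ on $(-t,t)$. Hence the $\F_{s,t}$ generate the $\sigma$-field of $\Pi$,
which is nontrivial.
\end{proof}

Let $B$ be the product system of this noise. The next lemma shows that resampling the noise on
$U_n$ has almost no effect, whereas resampling it on either half of $V_n$ produces an almost
independent copy.

\begin{lemma}\label{lem:resample}
For every $f\in B_1$ we have $Q_{U_n}f\to f$ and $Q_{V_n^\pm}f\to(\Ex f)\one$ in norm.
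\end{lemma}
\begin{proof}
Each $Q_A$ is a projection whose range contains the constants. So it suffices to show that
$\|Q_{U_n}f\|^2\to\|f\|^2$ and $\|Q_{V_n^\pm}f\|^2\to|\Ex f|^2$ for $f$ in a total set. We take
$f$ to be a function of some $\Pi_k^I$ with $|f|\le1$. For $n\ge k$, write $f=F(\Pi_n^I)$ with
$|F|\le1$.

Let $A$ be one of $U_n\cap I$ and $V_n^\pm\cap I$, and let $\widetilde\Pi$ be an independent copy
of $\Pi$. Let $H=(H_l)_l$ be obtained by gluing $\Pi^{I\setminus A}$ and $\widetilde\Pi^A$ as
in~\eqref{eq:glue}. Given $\F_{I\setminus A}$, the sequences $\Pi^I$ and $H$ are independent and
have the same law. So
\begin{equation}\label{eq:correlation}
  \|Q_Af\|^2=\Ex\big(F(\Pi_n^I)\overline{F(H_n)}\big).
\end{equation}
Put $Y_l\defeq\Pi_l|_{I\setminus A}\cup\widetilde\Pi_l|_A$. Except on an event of probability at
most $\sum_{l>n}4r_l\Lambda_lb_l\le4\cdot2^{-n}$, there is no $l>n$ for which $\Pi_{l+1}$ or
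$\widetilde\Pi_{l+1}$ has a candidate within distance $r_l$ of $\partial A\cup\{0,1\}$. In that
case $\phi_l(Y_{l+1})=Y_l$ and $\phi_l(\Pi_{l+1}|_I)=\Pi_l|_I$ for all $l>n$. Then
$(\Pi_n^I,H_n)$ coincides with
\[
  (S,S')\defeq\big(\phi_n(\Pi_{n+1}|_I),\,\phi_n(Y_{n+1})\big).
\]
So we may replace the former pair by the latter in~\eqref{eq:correlation}, at the cost of an
error $O(2^{-n})$.

Suppose that $A=U_n\cap I$. By~\eqref{eq:miss}, with probability at least $1-2\cdot2^{-n}$
neither $\Pi_{n+1}$ nor $\widetilde\Pi_{n+1}$ has a candidate in $(U_n-W_n)\cap I$. Then
$\Pi_{n+1}|_I$ and $Y_{n+1}$ have the same candidates, and the windows of these candidates miss
$A$. So $S=S'$, and we conclude that $\|Q_Af\|^2=\|f\|^2+O(2^{-n})$.

Now suppose that $A=V_n^\pm\cap I$. Let $C$ be the set of candidates of $\Pi_{n+1}|_I$ with
their labels removed. It is a Poisson process on $I\times M_n$ with intensity
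$q_n\,\mathrm dx\otimes m_n$. Let $G$ be the event that
\begin{itemize}
\item neither $\Pi_{n+1}$ nor $\widetilde\Pi_{n+1}$ has a candidate in $A$;
\item the windows $x+W_n$, for $(x,m)\in C$, are disjoint and contained in $I$; and
\item each of these windows contains a key of $\widetilde\Pi_{n+1}$ located in $V_n^\pm$.
\end{itemize}
By \eqref{eq:r}--\eqref{eq:hit}, these conditions fail with probabilities at most
$2\Lambda_n|A|$, $\Lambda_n^2r_n+\Lambda_nr_n$ and $\Lambda_ne^{-\delta_n\mu_n}$, whose sum is at
most $5\cdot2^{-n}$.

The event $G$ does not depend on the labels. Condition on the unlabelled configurations, and
assume that $G$ occurs. Each point of $C$ has two scores, one in $\Pi_{n+1}|_I$ and one in
$Y_{n+1}$. The first scores depend only on $\Pi_{n+1}$, and are independent and uniform. Each
second score involves the label of a key of $\widetilde\Pi_{n+1}$ that occurs in no other score.
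So all the scores are independent and uniform.

Consequently, up to an error $O(2^{-n})$ in total variation, $(S,S')$ is distributed as a pair
of conditionally independent thinnings of $C$, each of which keeps a point with probability
$1/q_n$. Such a pair has the form $(Z_0\cup Z_1,Z_0\cup Z_2)$ for independent Poisson processes
$Z_0,Z_1,Z_2$, where $Z_0$ consists of the points kept twice. The expected size of $Z_0$ is
$\lambda_n/q_n\le2^{-n}$. So the law of $(\Pi^I_n,H_n)$ is within $O(2^{-n})$ of the product law
of $(Z_1,Z_2)$, and \eqref{eq:correlation} gives $\|Q_Af\|^2=|\Ex f|^2+O(2^{-n})$.
\end{proof}

\begin{theorem}\label{thm:black}
For every product system $E$ there is a black noise whose product system $B$ is of
type~II$_0$ and has the following properties. No nontrivial subsystem of $B^\op$ is isomorphic
to a subsystem of $B$ or of $E\otimes B$, and $E\otimes B$ is asymmetric.
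\end{theorem}
\begin{proof}
We use the noise constructed above. Let $f\in B_1$ belong to the first chaos. Then
$f-Q_{V_n^\pm}f=\Ex(f\mid\F_{V_n^\pm\cap I})$. For the two signs these vectors are orthogonal,
and by Lemma~\ref{lem:resample} both converge to $f$. So $f=0$. An arbitrary element of the
first chaos is the sum of its conditional expectations given the $\F_{k,k+1}$, for $k\in\Z$,
and these vanish by stationarity. Thus the noise is black.

Next we show that every subsystem $F$ of $B$ satisfies $\one\in F_1$. Let $p_t$ be the
projection of $B_t$ onto $F_t$, and let $\xi\in F_1$ be a unit vector. The projection
$p_\delta\otimes1\in\A_B((0,\delta))$ fixes $\xi$. Applying
Lemma~\ref{lem:negligible}\ref{it:thin} to $D=\{0\}$ and the difference of the vector states of
$\xi$ and $\one$, we see that $p_\delta\one\ne0$ for small $\delta$. So
$p_1\one=(p_{1/k}\one)^{\otimes k}$ is nonzero. The unit vector $v\defeq p_1\one/\|p_1\one\|$ is an
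elementary tensor for every partition of $I$. Therefore
\[
  0<\langle v,\one\rangle\le\|Q_{V_n^+}v\|\,\|Q_{V_n^-}v\|,
\]
and the right-hand side tends to $\langle v,\one\rangle^2$ by Lemma~\ref{lem:resample}. So
$v=\one$, as required. In particular, every unit of $B$ consists of constant functions, and $B$
is of type~II$_0$.

Suppose that $(V_n)$ is negligible for a subsystem $F$ of $B$, and let $\xi\in F_1$ be a unit
vector. Since $\one\in F_1$ and $Q_{V_n^+}\in\A_B(V_n)$, we have
\[
  |\Ex\xi|^2=\lim_n\langle Q_{V_n^+}\xi,\xi\rangle=\lim_n\langle Q_{V_n^+}\one,\one\rangle=1.
\]
So $\xi$ is constant and $F$ is trivial.

On the other hand, $(U_n)$ is negligible for $B$ by Lemma~\ref{lem:resample} and
Lemma~\ref{lem:negligible}\ref{it:proj}. It is also negligible for $E$, and hence for every
subsystem $F$ of $B$ or of $E\otimes B$. So $(V_n)$ is negligible for $F^\op$, and $F^\op$ can be
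isomorphic to a subsystem of $B$ only if it is trivial. Finally, if $E\otimes B$ were symmetric,
then $(V_n)$ would be negligible for $E\otimes B$, and hence for $B$ by
Lemma~\ref{lem:negligible}\ref{it:tensor}. This is impossible because $B$ is nontrivial.
\end{proof}

Passing from subnoises to their product systems, we obtain the following.

\begin{corollary}
There is a black noise none of whose nontrivial subnoises is isomorphic to a subnoise of its
time reversal. In particular, it is not isomorphic to its time reversal.
\end{corollary}

\begin{corollary}
Every product system $E$ is both a tensor factor and a subsystem of an asymmetric product
system all of whose units lie in $E$.
\end{corollary}
\begin{proof}
Take $B$ from Theorem~\ref{thm:black}, and embed $E$ in $E\otimes B$ by
$x\mapsto x\otimes\one$. Every unit of a tensor product is a tensor product of units
\cite{Arveson:Addition}, and the units of $B$ consist of constant functions.
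\end{proof}

\begin{remark}
The noise in Theorem~\ref{thm:black} has to depend on $E$. Indeed, for any product system $B$
the flip shows that $B^\op\otimes B$ is symmetric.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Arveson:Fock}
W.~Arveson, \emph{Continuous analogues of Fock space}, Mem. Amer. Math. Soc. \textbf{80}
(1989), no.~409.

\bibitem{Arveson:Addition}
W.~Arveson, \emph{An addition formula for the index of semigroups of endomorphisms of $B(H)$},
Pacific J. Math. \textbf{137} (1989), 19--36.

\bibitem{Arveson:FockIV}
W.~Arveson, \emph{Continuous analogues of Fock space IV: essential states}, Acta Math.
\textbf{164} (1990), 265--300.

\bibitem{Arveson:Book}
W.~Arveson, \emph{Noncommutative dynamics and $E$-semigroups}, Springer Monographs in
Mathematics, Springer, New York, 2003.

\bibitem{Bhat-Srinivasan:Sum}
B.~V.~R. Bhat and R.~Srinivasan, \emph{On product systems arising from sum systems}, Infin.
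Dimens. Anal. Quantum Probab. Relat. Top. \textbf{8} (2005), 1--31.

\bibitem{Durrett:Probability}
R.~Durrett, \emph{Probability: theory and examples}, 5th ed., Cambridge University Press,
Cambridge, 2019.

\bibitem{Floricel:Random}
R.~Floricel, \emph{Factorizing random sets and type III Arveson systems}, preprint (2026),
arXiv:2603.07838.

\bibitem{Haight:Difference}
J.~A. Haight, \emph{Difference covers which have small $k$-sums for any $k$}, Mathematika
\textbf{20} (1973), 109--118.

\bibitem{Izumi-Srinivasan:CCR}
M.~Izumi and R.~Srinivasan, \emph{Generalized CCR flows}, Comm. Math. Phys. \textbf{281}
(2008), 529--571.

\bibitem{Liebscher:Random_sets}
V.~Liebscher, \emph{Random sets and invariants for (type II) continuous tensor product systems
of Hilbert spaces}, Mem. Amer. Math. Soc. \textbf{199} (2009), no.~930.

\bibitem{Powers:Nonspatial}
R.~T. Powers, \emph{A nonspatial continuous semigroup of $*$-endomorphisms of $B(H)$}, Publ.
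Res. Inst. Math. Sci. \textbf{23} (1987), 1053--1069.

\bibitem{Powers-Robinson:Index}
R.~T. Powers and D.~W. Robinson, \emph{An index for continuous semigroups of $*$-endomorphisms
of $B(H)$}, J. Funct. Anal. \textbf{84} (1989), 85--96.

\bibitem{Sundar:Asymmetric}
S.~Sundar, \emph{An asymmetric multiparameter CCR flow}, preprint (2020), arXiv:2001.00136.

\bibitem{Tsirelson:Random_sets}
B.~Tsirelson, \emph{From random sets to continuous tensor products: answers to three questions
of W.~Arveson}, preprint (2000), arXiv:math/0001070.

\bibitem{Tsirelson:Coloured}
B.~Tsirelson, \emph{From slightly coloured noises to unitless product systems}, preprint
(2000), arXiv:math/0006165.

\bibitem{Tsirelson:Non-isomorphic}
B.~Tsirelson, \emph{Non-isomorphic product systems}, Advances in quantum dynamics, Contemp.
Math., vol.~335, Amer. Math. Soc., Providence, RI, 2003, pp.~273--328.

\bibitem{Tsirelson:Survey}
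B.~Tsirelson, \emph{Nonclassical stochastic flows and continuous products}, Probab. Surv.
\textbf{1} (2004), 173--298.

\bibitem{Tsirelson-Vershik}
B.~S. Tsirelson and A.~M. Vershik, \emph{Examples of nonlinear continuous tensor products of
measure spaces and non-Fock factorizations}, Rev. Math. Phys. \textbf{10} (1998), 81--145.

\bibitem{Warren:Snake}
J.~Warren, \emph{The noise made by a Poisson snake}, Electron. J. Probab. \textbf{7} (2002),
paper no.~21.

\end{thebibliography}

\end{document}
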